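\documentclass[a4paper,10pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Id}{Id}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Partial forms and the bialgebra of Lagrangian subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57M15, 16T30 (primary), 05C10, 57K16 (secondary)}
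\keywords{Ribbon graph, Lagrangian subspace, intersection form, four-term relation}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kleptsyn and Smirnov that Lagrangian
subspaces over $\FF_2$ span a bialgebra which contains the bialgebra of graphs
and is compatible with the four-term relation. We record a Lagrangian subspace
as a symmetric bilinear form defined on a subspace of $\FF_2^n$. Symplectic
reduction then becomes restriction of the form, and the two Vassiliev moves
become addition of a fixed form and a change of basis. For a ribbon graph this
form is the intersection form of the surface, which also shows in a few lines
that its $L$-space is Lagrangian.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Finite-type invariants of knots are described by functions on chord diagrams
that satisfy the four-term relation. Many of these functions depend only on
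the intersection matrix of a diagram, that is, on a graph. S.~Lando
\cite{Lando00} showed that graphs have a four-term relation and a bialgebra
structure of their own, and later extended the relation to framed graphs
\cite{Lando06}.

For links, chord diagrams give way to ribbon graphs with several vertices.
V.~Kleptsyn and E.~Smirnov \cite{KS} attached to a ribbon graph with $n$ edges
a Lagrangian subspace of $\FF_2^{2n}$, its \emph{$L$-space}, as a substitute
for the intersection matrix. Constructions of this kind go back to A.~Bouchet
\cite{Bouchet87} and to R.~Booth, A.~Borovik, I.~Gelfand and D.~Stone
\cite{BBGS}. The main result of \cite{KS} says that Lagrangian subspaces span a
commutative and cocommutative bialgebra, that graphs form a subbialgebra of it,
and that the quotient by the four-term relation is again a bialgebra.

The proofs in \cite{KS} use a separate tool for each step. The comultiplication
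needs a dimension count for symplectic reduction (for another proof of this
step see S.~Oum \cite{Oum12}). The comparison with graphs is a computation with
block matrices, and for the four-term relation the reader is sent to
\cite{Lando00}. To see that $L$-spaces are Lagrangian, one passes to a
$4$-valent graph, examines the local shapes of cycles, computes a kernel and
counts vertices of odd degree. A second approach, due to S.~Lando and
V.~Zhukov \cite{LZ17}, builds a bialgebra from the theory of binary
delta-matroids, their minors and their handle slides; Zhukov \cite{Zhukov18}
proved that the two bialgebras are isomorphic.

In this paper one elementary change of description does the work of all these
tools. A ribbon graph with several vertices still has an intersection form, but
this form is defined only on the subspace of cycles in $\FF_2^n$. We therefore
consider \emph{partial forms}: symmetric bilinear forms defined on a subspace.
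They are in bijection with Lagrangian subspaces, and the bijection acts as
follows.
\begin{center}
\medskip
\begin{tabular}{l|l}
Lagrangian subspaces & Partial forms\\ \hline
direct sum & orthogonal sum\\
symplectic reduction & restriction\\
first Vassiliev move & adding a fixed form\\
second Vassiliev move & change of basis\\
subspace of a framed graph & everywhere defined form\\
$L$-space of a ribbon graph & intersection form of the surface
\end{tabular}
\medskip
\end{center}
In the right column there is no isotropy or maximality to check, and the
bialgebra axioms express the fact that a function can be restricted in stages.

The bijection itself is classical. Its skew-symmetric version, with the
restriction of forms and the addition of a fixed form, is standard in Dirac
geometry \cite{Courant90,Gualtieri11}, and a related normal form over $\FF_2$
is used for stabilizer states \cite{DDM03}. The passage from restrictions to a
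bialgebra follows W.~Schmitt \cite{Schmitt93}, and our sorting of partitions
for the four-term relation is the usual one for graphs \cite{Lando00}. For
framed graphs, the second move is interpreted as a change of basis in
\cite{LZ17}. Our contribution is to apply the bijection to the theorem of
\cite{KS}, and to identify the $L$-space of an arbitrary ribbon graph with its
intersection form. None of the proofs below relies on these references.

\subsection*{Plan of the paper}
Section~\ref{sec:forms} sets up the correspondence with partial forms.
In Section~\ref{sec:ribbon} we apply it to ribbon graphs. The main theorem is
proved in Section~\ref{sec:bialgebra}, using only Section~\ref{sec:forms}.
In Section~\ref{sec:misc} we comment on the formulas for the moves printed in
\cite{KS} and draw two consequences, one of which answers a question asked
there. Statement numbers in \cite{KS} refer to the arXiv version.

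\section{Lagrangian subspaces and partial forms}\label{sec:forms}

\subsection{Operations on Lagrangian subspaces}\label{ssec:operations}

Let $N$ be a set with $n$ elements. Denote by $E_N$ the space over $\FF_2$ with
basis $e_i$, $i\in N$, and by $F_N$ its dual, with the dual basis $f_i$. We
write vectors of $V_N=E_N\oplus F_N$ as pairs $(x,y)$, with coordinates
$x_i,y_i$. The symplectic product of $(x,y)$ and $(x',y')$ is $y(x')+y'(x)$.
A subspace is \emph{Lagrangian} if it is maximal isotropic or, equivalently,
isotropic of dimension~$n$.

We recall the constructions of \cite{KS}. Subspaces of $V_N$ and $V_{N'}$ have
a \emph{direct sum} in $V_{N\sqcup N'}$. The \emph{symplectic reduction} of
$L\subset V_N$ to a subset $I\subset N$ is
\[
L|_I=\{(x,\,y|_{E_I})\mid (x,y)\in L,\ x\in E_I\}\subset V_I .
\]
For distinct $i,j\in N$ and for $x,u\in E_N$ put
\[
\omega(x,u)=x_iu_j+x_ju_i,\qquad \tau x=x+x_je_i ;
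\]
note that $\tau^2=\Id$. The \emph{Vassiliev moves} of the pair $(i,j)$ are
\begin{equation}\label{eq:moves}
T_1(x,y)=(x,\ y+\omega(x,\cdot)),\qquad T_2(x,y)=(\tau x,\ y\circ\tau)
\end{equation}
(see Subsection~\ref{ssec:convention} for their expression in \cite{KS}).
Finally, a \emph{framed graph} $\Gamma$ on the vertex set $N$ is a symmetric
matrix $A$ over $\FF_2$; for an ordinary graph the diagonal is zero. Its
subspace $L(\Gamma)$ is the row space of $(\Id\mid A)$.

\subsection{Partial forms}

\begin{definition}
A \emph{partial form} on $N$ is a symmetric bilinear form $b$ on a subspace
$U\subset E_N$, called the \emph{domain} of $b$. To it we assign the subspace
\[
\Lambda(b)=\{(x,y)\in V_N\mid x\in U,\ y|_U=b(x,\cdot)\}.
\]
\end{definition}

\begin{lemma}\label{l:bijection}
The map $\Lambda$ is a bijection from partial forms on $N$ to Lagrangian
subspaces of $V_N$.
\end{lemma}

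\begin{proof}
The space $\Lambda(b)$ is isotropic because $b$ is symmetric. Every functional
on $U$ extends to $E_N$, so $\Lambda(b)$ projects onto $U$, and the kernel is
the annihilator $\Ann U\subset F_N$. Hence $\Lambda(b)$ has dimension $n$ and
determines both $U$ and $b$.

Conversely, let $U$ be the projection to $E_N$ of a Lagrangian subspace $L$.
For $(x,y),(x',y')\in L$ put $b(x,x')=y(x')=y'(x)$. The first expression does
not involve $y'$ and the second does not involve $y$, so $b$ is a well-defined
symmetric bilinear form on $U$. We have $L\subset\Lambda(b)$, and maximality
gives equality.
\end{proof}

Let $b$ and $b'$ be partial forms on disjoint sets, with domains $U$ and $U'$.
We write $b\oplus b'$ for their orthogonal sum on $U\oplus U'$, and $b|_I$ for
the restriction of $b$ to $U\cap E_I$. The form $b+\omega$ has domain $U$, and
the form $b^\tau(x,u)=b(\tau x,\tau u)$ has domain $\tau U$.

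\begin{lemma}\label{l:dictionary}
The map $\Lambda$ commutes with relabelling of $N$, and
\begin{align*}
\Lambda(b)\oplus\Lambda(b')&=\Lambda(b\oplus b'), &
\Lambda(b)|_I&=\Lambda(b|_I),\\
T_1\Lambda(b)&=\Lambda(b+\omega), &
T_2\Lambda(b)&=\Lambda(b^\tau).
\end{align*}
If $b$ is defined on all of $E_N$ and its matrix is the framed graph $\Gamma$,
then $\Lambda(b)=L(\Gamma)$.
\end{lemma}

\begin{proof}
Everything except the inclusion $\Lambda(b|_I)\subset\Lambda(b)|_I$ is read off
from the defining condition $y|_U=b(x,\cdot)$. For the moves, this condition is
equivalent to each of
\[
(y+\omega(x,\cdot))|_U=(b+\omega)(x,\cdot),\qquad
(y\circ\tau)|_{\tau U}=b^\tau(\tau x,\cdot).
\]
Now let $(x,\eta)\in\Lambda(b|_I)$. The functionals $\eta$ on $E_I$ and
$b(x,\cdot)$ on $U$ agree on $U\cap E_I$, so they have a common extension $y$
to $E_N$. Then $(x,y)$ lies in $\Lambda(b)$ and reduces to $(x,\eta)$.
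\end{proof}

\section{Intersection forms of ribbon graphs}\label{sec:ribbon}

\subsection{The $L$-space as a partial form}

A \emph{ribbon graph} $G$ is a compact surface obtained by attaching
rectangles (ribbons) to disks (vertices) along pairs of opposite sides, the
attaching segments being disjoint. It need not be orientable or connected.
Let $N$ be the set of ribbons. All homology is taken with coefficients
in~$\FF_2$.

The surface retracts onto its \emph{core}, the graph that joins the centers of
the vertices along the midlines of the ribbons. So $H_1(G)$ is the cycle space
$U\subset E_N$ of the core, and the intersection form of the surface is a
partial form $b_G$ with domain $U$.

Remove a small open disk around the center of each vertex, and call the result
$\hG$. Let $\beta_i$ be the part of the $i$-th core edge that lies in $\hG$,
and let $\alpha_i$ be an arc across the $i$-th ribbon, meeting the core once.
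The \emph{$L$-space} $L(G)$ is defined in \cite{KS} as the image of the map
\[
\varphi\colon H_1(\hG)\to V_N,\qquad
\varphi(\gamma)=\sum_{i\in N}(\gamma\cap\alpha_i)\,e_i
+\sum_{i\in N}(\gamma\cap\beta_i)\,f_i ,
\]
where $\cap$ denotes the intersection index. The following statement contains
\cite[Theorem~3.4]{KS}.

\begin{theorem}\label{thm:ribbon}
For every ribbon graph, $L(G)=\Lambda(b_G)$. In particular, $L(G)$ is
Lagrangian.
\end{theorem}

\begin{proof}
Let $\varphi(\gamma)=(x,y)$. The indices with the arcs $\alpha_i$ are the
coordinates on $H_1(G)=U$, so $x$ is the class of $\gamma$ in $G$. A cycle
$u\in U$ of the core can meet $\gamma$ only along the arcs $\beta_i$, so
$b_G(x,u)=\sum_i u_iy_i=y(u)$. Thus $L(G)\subset\Lambda(b_G)$.

Any cycle in $G$ can be pushed off the removed disks, so $L(G)$ projects onto
$U$. It remains to see that $L(G)$ contains $\Ann U$. A circle around the
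center of a vertex $v$ is mapped to $(0,d_v)$, where $d_v(u)$ is the parity of
the degree of $v$ in the edge set $u$. The cycle space $U$ is the common kernel
of the functionals $d_v$, so they span $\Ann U$.
\end{proof}

\begin{example}
If $G$ has one vertex, then $U=E_N$ and the matrix of $b_G$ is the intersection
matrix of the chord diagram. If $G$ consists of two vertices joined by two
ribbons, then $U=\langle e_1+e_2\rangle$. The form $b_G$ is zero if $G$ is an
annulus and nonzero if $G$ is a M\"obius band.
\end{example}

\subsection{Vassiliev moves on intersection forms}

The description by forms also explains the formulas~\eqref{eq:moves}.

\begin{proposition}\label{p:moves}
Suppose that two distinct ribbons $i$ and $j$ have neighboring ends.
Exchanging these ends turns $b_G$ into $b_G+\omega$. Sliding the end of $j$
along $i$ turns $b_G$ into $b_G^\tau$.
\end{proposition}

\begin{proof}
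The exchange does not alter the core as an abstract graph. Draw two cycles $x$
and $u$ as parallel strands in the ribbons, joined by arcs inside the vertices.
After the exchange we can keep these arcs, letting the strands of $i$ cross
those of $j$ in a collar of the vertex. This adds $x_iu_j+x_ju_i$ crossings of
$x$ with $u$.

The slide preserves the surface up to homeomorphism, and with it the
intersection form. It prolongs the core edge $j$ by the core edge $i$, so the
class with new coordinates $x$ has old coordinates $\tau x$.
\end{proof}

\section{The bialgebra structure}\label{sec:bialgebra}

\subsection{Definitions}

Fix a field $\KK$, or any nonzero commutative ring. Let $\cL$ be freely spanned
over $\KK$ by the classes $[L]$ of Lagrangian subspaces $L\subset V_N$ up to
relabelling, and graded by $|N|$. Put
\[
[L]\cdot[L']=[L\oplus L'],\qquad
\Delta[L]=\sum_{I\sqcup J=N}[L|_I]\otimes[L|_J].
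\]
The unit is the only class with $N=\varnothing$, and the counit is the
coefficient of this class. Let $\cG$ be spanned by the isomorphism classes of
graphs, either ordinary or framed. Its product is disjoint union, and its
coproduct is given by the same formula with induced subgraphs.

A \emph{four-element} is an expression
\[
[L]-[T_1L]-[T_2L]+[T_1T_2L],
\]
where $T_1,T_2$ are the moves of some pair $(i,j)$. Let $\cL^{(4)}$ be the
ideal generated by the four-elements, and put $\cK=\cL/\cL^{(4)}$.

\subsection{The main theorem}

\begin{theorem}[{\cite[Theorems~4.5 and~4.6]{KS}}]\label{thm:main}
\leavevmode
\begin{enumerate}
\item These operations are well defined and make $\cL$ a graded commutative and
cocommutative bialgebra.
\item The map $\Gamma\mapsto[L(\Gamma)]$ is an embedding of bialgebras
$\cG\hookrightarrow\cL$.
\item The operations descend to $\cK$ and make it a graded commutative and
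cocommutative bialgebra.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmas~\ref{l:bijection} and~\ref{l:dictionary}, sums, reductions and moves
take Lagrangian subspaces to Lagrangian subspaces and respect relabelling, and
we may compute with partial forms. We write $[b]$ for $[\Lambda(b)]$.

(1) Orthogonal sum is associative and commutative. For restrictions of forms we
have
\[
(b|_I)|_{J}=b|_{J}\quad (J\subset I),\qquad
(b\oplus b')|_{I\sqcup I'}=b|_I\oplus b'|_{I'} .
\]
By the first identity, both iterated coproducts of $[b]$ equal the sum of
$[b|_{I_1}]\otimes[b|_{I_2}]\otimes[b|_{I_3}]$ over all decompositions
$N=I_1\sqcup I_2\sqcup I_3$. By the second, $\Delta$ is multiplicative.
Exchanging $I$ and $J$ in $\Delta$ gives cocommutativity. The axioms for the
unit and counit follow from the grading and from $b|_N=b$.

(2) Framed graphs are exactly the everywhere defined forms. On them,
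restriction is passage to an induced subgraph and orthogonal sum is disjoint
union. So $\cG$ is spanned by a part of the basis of $\cL$, with the same
operations.

(3) The four-elements are
\begin{equation}\label{eq:four}
R(b)=\bigl([b]-[b+\omega]\bigr)-\bigl([b^\tau]-[b^\tau+\omega]\bigr).
\end{equation}
Since $R(b)\cdot[b']=R(b\oplus b')$, they span $\cL^{(4)}$ linearly. The counit
vanishes on them. Consider the contribution of a partition $N=I\sqcup J$ to
$\Delta R(b)$.

If the partition separates $i$ from $j$, then $\omega$ vanishes on $E_I$ and on
$E_J$, so each bracket in~\eqref{eq:four} contributes zero. If $i,j\in I$, then
$\tau$ preserves $E_I$, while on $E_J$ we have $\tau=\Id$ and $\omega=0$. The
contribution is then $R(b|_I)\otimes[b|_J]$. The case $i,j\in J$ is symmetric.
Hence
\[
\Delta\cL^{(4)}\subset\cL^{(4)}\otimes\cL+\cL\otimes\cL^{(4)},
\]
and $\cK$ inherits the structure of $\cL$.
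\end{proof}

\section{Further remarks}\label{sec:misc}

\subsection{The formulas for the moves}\label{ssec:convention}

In coordinates, the moves~\eqref{eq:moves} are
\[
T_1\colon\ y_i\mapsto y_i+x_j,\ \ y_j\mapsto y_j+x_i;\qquad
T_2\colon\ x_i\mapsto x_i+x_j,\ \ y_j\mapsto y_j+y_i .
\]
Theorem~3.8 of \cite{KS} displays these formulas with $e,f$ in place of $x,y$.
They must be read as substitutions of coordinates. This is what equations (4)
and (5) in the proof of that theorem establish, and it agrees with
Proposition~\ref{p:moves}.

\begin{remark}
If the formulas are applied to basis vectors instead, one gets the transposed
maps, and for these Theorem~\ref{thm:main}(3) is false. Indeed, take
$(i,j)=(1,2)$ and $L=\langle e_1+f_1,\,f_2\rangle$. The other three terms of the
four-element would be
\[
\langle e_1+e_2+f_1,\ e_1+f_2\rangle,\quad
\langle e_1+e_2+f_1,\ f_1+f_2\rangle,\quad
\langle e_1+f_1,\ e_2+f_2\rangle .
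\]
Write $\mathsf e,\mathsf f,\mathsf g$ for the classes of the lines
$\langle e\rangle,\langle f\rangle,\langle e+f\rangle$. The reductions of the
four terms to $\{1\}$ and $\{2\}$ are $(\mathsf g,\mathsf f)$,
$(\mathsf e,\mathsf g)$, $(\mathsf f,\mathsf f)$ and $(\mathsf g,\mathsf g)$.
So $\mathsf g\otimes\mathsf f$ occurs in the coproduct with coefficient $1$,
although there are no relations in degree~$1$.
\end{remark}

\subsection{Graphs and ribbon graphs in the quotient}

On an ordinary graph, adding $\omega$ toggles the edge $ij$, and passing to
$b^\tau$ toggles the edge $jk$ for every neighbor $k\ne j$ of $i$. These are
Lando's moves, and his $4$-bialgebra $\cF$ is the quotient of the bialgebra of
ordinary graphs by their four-elements.

\begin{proposition}
The induced homomorphism $\cF\to\cK$ is injective.
\end{proposition}

\begin{proof}
Ordinary graphs are the everywhere defined alternating forms. Both moves are
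involutions preserving this class, so the terms of a four-element are either
all in it or all outside it. The projection of $\cL$ that kills the other basis
elements therefore descends to a left inverse $\cK\to\cF$.
\end{proof}

Problem~4.8 of \cite{KS} asks whether ribbon graphs span the graded component
$\cK_n$. Looking at domains shows that in general they do not.

\begin{proposition}
For $n\ge7$, the $L$-spaces of ribbon graphs do not span $\cK_n$.
\end{proposition}

\begin{proof}
The two forms in each bracket of~\eqref{eq:four} have the same domain. So any
function of the domain that is invariant under relabelling defines a linear
functional on $\cK_n$. Take the function equal to $0$ on cycle spaces of graphs
(with loops and multiple edges allowed) and to $1$ on all other subspaces. By
Theorem~\ref{thm:ribbon}, it vanishes on every $L(G)$.

It remains to find a subspace that is not a cycle space, and to equip it with
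the zero form. Take the Hamming code in $\FF_2^7\subset\FF_2^n$; it has
dimension $4$ and no vectors of weight $1$ or $2$. Suppose it is the cycle space
of a graph. Delete the last $n-7$ edges, which lie in no cycle, and glue the
components together at one vertex. The result is a connected graph without
loops or multiple edges, with $7$ edges and $7-4+1=4$ vertices. This is
impossible.
\end{proof}

The exact codimension of this span, which is also asked for in \cite{KS}, is
not determined here.

\end{document}
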